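\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Cp}{{\mathbb C}_p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the $p$-adic growth of hypergeometric series]{On the $p$-adic growth of logarithmic \\ hypergeometric series with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $N$ lattice points and let $p$ be a prime. An exponent $v\in\Cp^N$ and a polynomial in logarithms determine a formal $A$-hypergeometric series. We prove an asymptotic formula, in terms of sums of $p$-adic digits, for the largest power of $p$ in the denominators of its normalized coefficients. Neither rationality nor nonresonance is assumed. The error term is best possible. It is bounded for rational $v$, and for every algebraic $v$ it is small enough to give the exact order of logarithmic growth. This extends the integrality theorem of Adolphson and Sperber, which treats logarithm-free series with rational exponents in $[-1,0]$.
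\end{abstract}
\maketitle

\section{Introduction}

Criteria for a classical hypergeometric series to have $p$-integral coefficients go back to Dwork\cite{D2} and Christol\cite{C}. Adolphson and Sperber\cite[Theorem~1.5]{AS} found such a criterion for logarithm-free $A$-hypergeometric series whose exponents are $p$-integral rational numbers in $[-1,0]$, and showed that the denominators are unbounded when it fails. In this article we determine how fast the denominators grow. We allow all exponents in $\Cp$ and arbitrary powers of logarithms.

The other work closest to ours concerns one variable. For logarithm-free series with rational parameters, Franc-Gannon-Mason\cite{FGM} studied boundedness and Caruso-F\"urnsinn\cite{CF} gave an algorithm for the minimal valuation of the coefficients. For irrational algebraic parameters, see Franc-Heisz-Nardone\cite{FHN} on boundedness in the quadratic case and Kenison et al.\cite{K} for estimates with an error of logarithmic size. The order of logarithmic growth was introduced by Dwork\cite{D1}. Ohkubo\cite{O}, proving a conjecture of Chiarellotto-Tsuzuki\cite{CT}, expressed it through Frobenius slopes for equations that have a Frobenius structure satisfying a purity condition. For irrational exponents there is in general no Frobenius structure, and we use none.

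Let $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq\Z^n$ and put $L=\{l\in\Z^N\mid\sum_i l_i{\bf a}_i={\bf 0}\}$. We write $\N$ for the nonnegative integers, $\|l\|=\max_i|l_i|$, and $\ord$ for the valuation of $\Cp$ with $\ord p=1$. The valuation of a polynomial is the least valuation of its coefficients. For $m\in\Z$, $v\in\Cp^N$, and $l\in\Z^N$ set
\[ [t]_m=\prod_{m<s\leq 0}(t+s)\bigg/\prod_{0<s\leq m}(t+s),\qquad [v]_l=\prod_{i=1}^N[v_i]_{l_i}. \]
We call the numbers $v_i+s$ that occur here the {\it factors\/} of $[v]_l$. Let $\nsupp(v)$ be the set of $i$ with $v_i\in\Z_{<0}$. The $l\in L$ for which no factor vanishes form the set
\[ L_v=\{l\in L\mid \nsupp(v+l)=\nsupp(v)\}. \]
Choose $\pi_i\in\Cp$ with $\ord\pi_i=\int_{\Z_p}\ord(v_i+s)\,ds$ and put $\pi^l=\prod_i\pi_i^{l_i}$. For $v_i\in\Z_p$ this is Dwork's normalization $\ord\pi_i=1/(p-1)$.

Let $P\in\Cp[x_1,\dots,x_N]$ be nonzero of degree $k$ and let $\partial_i=\partial/\partial x_i$. For $l\in L_v$ the operator $[v+\partial]_l$ acts on polynomials through its Taylor expansion in $\partial$. The series we study is
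\begin{equation}\label{series}
\Phi_{v,P}(\lambda)=\sum_{l\in L_v}\pi^l\,\big([v+\partial]_lP\big)(\log\lambda_1,\dots,\log\lambda_N)\,\lambda^{v+l}.
\end{equation}
For $P=1$ it is the series $\Phi_{v,\pi}$ of \cite{AS}. General $P$ arise from the method of Frobenius (see \cite{SST,AS2,S}). Every formal solution of the $A$-hypergeometric system with exponents in one coset of $L$ is, after normalization, a finite sum of series (\ref{series}) with disjoint supports (Section~\ref{solutions}). We measure the denominators by
\[ g(b)=-\min\big\{\ord\big(\pi^l[v+\partial]_lP\big)\;\big|\; l\in L_v,\ \|l\|\leq p^b\big\}\qquad(b\in\N). \]
Thus $\limsup g(b)/b$ is the order of logarithmic growth of the coefficients.

Let $K$ be the cone of all $y\in L\otimes\R$ with $y_i\geq0$ for $v_i\in\N$ and $y_i\leq 0$ for $v_i\in\Z_{<0}$. Let $\Lambda$ be the intersection of $L$ with the span of $K$, and put $\Lambda^+=L\cap K$ and $\Lambda_p=\Lambda\otimes\Z_p$. We assume that
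\begin{equation}\label{slice}
L_v\subseteq\Lambda.
\end{equation}
Nothing is lost by this, since every series (\ref{series}) splits into finitely many series of the same kind that satisfy (\ref{slice}) and have disjoint supports (Lemma~\ref{cone}).

For $t\in\Z_p$ let $t^{(b)}\in\{0,\dots,p^b-1\}$ be its residue modulo $p^b$ and let $W_b(t)$ be the sum of the base $p$ digits of $t^{(b)}$. Put $W_b(t)=0$ for $t\notin\Z_p$ and $W_b(v)=\sum_iW_b(v_i)$. The logarithms contribute a second term. Up to an operator that is bounded together with its inverse, $[v+\partial]_lP/[v]_l$ equals
\[ \sum_\alpha Q_\alpha(l)S(l)^\alpha, \]
where $S(l)^\alpha$ is a monomial of weighted degree $|\alpha|\leq k$ in harmonic sums and $Q_\alpha$ is a rational function on $\Lambda\otimes\Cp$ with values in $\Cp[x]$. These are given explicitly in (\ref{Q}). For $z\in\Lambda_p$ let $\ord_{z,b}Q_\alpha$ be the Gauss valuation of $y\mapsto Q_\alpha(z+p^by)$, that is, the valuation of the numerator minus that of the denominator in the coordinates given by a basis of $\Lambda$. Define
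\begin{equation}\label{G}
\begin{aligned}
d_b(z)&=\max_\alpha\big(b|\alpha|-\ord_{z,b}Q_\alpha\big),\\
G(b)&=\max_{z\in\Lambda_p}\bigg(\frac{W_b(v)-W_b(v+z)}{p-1}+d_b(z)\bigg).
\end{aligned}
\end{equation}
Only $z$ modulo $p^b$ matters here. When $P=1$ we have $d_b=0$, and we then write $G_0$ for $G$. In many cases $d_b(z)$ is simply a fixed integer multiple of $b$, up to $O(1)$ (Lemma~\ref{dbounds}).

In Section~\ref{harmonic} we also specify a finite set $T\subseteq\Q+\sum_i\Q v_i$. Let $\omega(b)$ be the least positive integer $e$ such that
\begin{equation}\label{omega}
\ord(t+m)<a+e\quad\text{whenever $t\in T$, $0\leq a\leq b$, $|m|\leq p^a$, $t+m\neq0$,}
\end{equation}
where $a$ and $m$ are integers. Throughout, constants may depend on $A$, $p$, $v$, $P$, but not on $b$, $l$, $z$. Our main result is the following.

\begin{theorem}\label{main}
For every $v\in\Cp^N$ and every $P\neq 0$ one has, under the convention~$(\ref{slice})$,
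\[ g(b)=G(b)+O(\omega(b)). \]
The error is $O(1)$ if $v$ is rational, $o(b)$ if $v$ is algebraic, and $O(\log b)$ for almost all $v\in\Z_p^N$.
\end{theorem}

The main difficulty is to rule out cancellation among the harmonic sums while nearly all digits of $l$ are prescribed. This is done in Section~\ref{lower}.

For rational exponents the formula takes a form close to that of \cite{AS}. For $r\in\Q^N$ put $w_p(r)=\lim W_b(r)/b$. For $\beta\in\Q^n$ let $R_p(\beta)$ be the set of $p$-integral $r\in(\Q\cap[-1,0])^N$ with $\sum_ir_i{\bf a}_i=\beta$, and let $w_p(R_p(\beta))$ be the infimum of $w_p$ on this set. Let $\mult_zQ_\alpha$ be the order of vanishing at $z$ of the numerator of $Q_\alpha$ minus that of the denominator. Put
\[ d(z)=\max_\alpha\big(|\alpha|-\mult_zQ_\alpha\big),\qquad k_0=\max\{|\alpha|\mid Q_\alpha(0)\neq0\}. \]

\begin{theorem}\label{rational}
If $v\in\Q^N$, then $g(b)=\delta b+O(1)$, where
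\[ \delta=\max_{z\in\Lambda_p\cap\Q^N}\bigg(\frac{w_p(v)-w_p(v+z)}{p-1}+d(z)\bigg). \]
The maximum is attained, so $\delta\in\Q$. If $v\in R_p(\beta)$, then $(\ref{slice})$ holds and
\[ \delta=\frac{w_p(v)-w_p(R_p(\beta))}{p-1}+k_0. \]
\end{theorem}

The alternative between integrality and unboundedness also extends to irrational exponents. Call $v\in\Z_p^N$ {\it recurrent\/} if every initial block of its sequence of digit vectors occurs infinitely often in that sequence. Almost all $v$ are recurrent. So are the elements of $R_p(\beta)$, whose digits are purely periodic.

\begin{theorem}\label{recurrent}
Let $v\in\Z_p^N$ be recurrent. If $\liminf G_0(b)<\infty$, then $\Phi_{v,1}$ has $p$-integral coefficients. Otherwise its coefficients are $p$-adically unbounded.
\end{theorem}

The case $v\in R_p(\beta)$, $P=1$ of these theorems contains \cite[Theorem~1.5]{AS}. In Section~\ref{solutions} we find the growth of all formal solutions of a nonresonant system with algebraic exponents in $\Z_p$, and deduce that the bounded ones are free of logarithms. Section~\ref{classical} shows that the error $O(\omega(b))$ is attained, so that it cannot be replaced by $O(1)$, or even by $o(b)$, for all $v$. For a given irrational algebraic $v$, the numerical value of $\limsup G(b)/b$ can depend on digit frequencies that are not known, and we prove nothing about those.

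\section{Harmonic sums}\label{harmonic}

We shall use the identity of rational functions
\begin{equation}\label{cocycle}
[t]_{m+m'}=[t]_m[t+m]_{m'}.
\end{equation}
The set $\Lambda^+$ is closed under addition and is contained in $L_v$.

\begin{lemma}\label{cone}
{\rm (a)} Every series $(\ref{series})$ is a finite sum, with disjoint supports, of series of the same kind satisfying $(\ref{slice})$.

{\rm (b)} For each $B>0$ there is $y_B\in\Lambda$ such that $y+p^by_B\in\Lambda^+$ for all $b\in\N$ and all $y\in\Lambda$ with $\|y\|\leq Bp^b$. In particular, every class in $\Lambda/p^b\Lambda$ contains an element of $\Lambda^+$ of norm $O(p^b)$.
\end{lemma}

\begin{proof}
The set $L_v$ consists of the lattice points of a polyhedron with recession cone $K$. This polyhedron is the sum of $K$ and a bounded set, so $L_v$ meets only finitely many cosets $l^0+\Lambda$, and we may take $l^0\in L_v$. By (\ref{cocycle}), the terms indexed by such a coset form the series attached to $v+l^0$, $\pi^{l^0}[v+\partial]_{l^0}P$, and the lattice $\Lambda$ in place of $L$. This lattice is saturated in $\Z^N$, hence is a lattice of relations, and the new cone is again $K$. This proves (a). For (b), note that $K$ has nonempty interior in $\Lambda\otimes\R$. It therefore contains a closed ball of radius $B$ of that space with center $y_B\in\Lambda$.
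\end{proof}

For large $b$, the value $g(b)$ for the sum in (a) lies between the maximum of the corresponding functions of the summands at $b-1$ and their maximum at $b+1$. For $v\in\Z_p^N$ the next lemma is essentially \cite[Proposition~2.5]{AS}.

\begin{lemma}\label{digits}
Let $l\in L_v$ and let $a\in\N$ exceed the valuations of all factors of $[v]_l$. Then
\[ \ord\pi^l[v]_l=\frac{W_a(v+l)-W_a(v)}{p-1}+O(1). \]
If $v\in\Z_p^N$, there is no error term.
\end{lemma}

\begin{proof}
If $t\in\Z_p$ and $\ord t<a$, then $W_a(t)-W_a(t-1)=1-(p-1)\ord t$. For $v_i\in\Z_p$ we sum this over the factors $t=v_i+s$. For $v_i\notin\Z_p$, the function $s\mapsto\ord(v_i+s)$ is periodic on $\Z$ with mean $\ord\pi_i$, so $\ord\pi_i^{l_i}[v_i]_{l_i}$ is bounded.
\end{proof}

We say that an integer $s$ lies {\it between\/} $m$ and $m'$ if $\min(m,m')\leq s<\max(m,m')$. For $j\geq1$ put
\[ H_j(t,m)=\sum_{0\leq s<m}(t+s)^{-j}-\sum_{m\leq s<0}(t+s)^{-j}. \]
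This is defined exactly when $t$ and $t+m$ are both in $\Z_{\leq0}$ or both outside it. One has $H_j(t,m+m')=H_j(t,m)+H_j(t+m,m')$.

For each $i$ such that $l_i$ is not identically zero on $\Lambda$, write $l_i=c_ih_i(l)$ with $c_i\in\Z$ and $h_i:\Lambda\to\Z$ a surjective linear form. Choose the signs so that proportional forms $h_i$ are equal. Let $\Theta_i$ be the set of numbers $(v_i+s)/c_i$, where $s$ is an integer with $0<s\leq c_i$ or $c_i<s\leq0$. The factors of $[v_i]_{l_i}$ are the numbers $c_i(\theta+s)$ with $\theta\in\Theta_i$ and $s$ between $0$ and $h_i(l)$. Hence $H_j(\theta,h_i(l))$ is defined for $l\in L_v$, and taking logarithms gives
\begin{equation}\label{exp}
\frac{[v+\partial]_l}{[v]_l}=\exp\bigg(\sum_i\sum_{\theta\in\Theta_i}\sum_{j\geq1}\frac{\sgn c_i}{j}\Big(-\frac{\partial_i}{c_i}\Big)^jH_j(\theta,h_i(l))\bigg).
\end{equation}

By a {\it parameter\/} we mean a pair $(i,\theta)$ with $\theta\in\Theta_i\cap\Z_p$. Two parameters $(i,\theta)$, $(i',\theta')$ belong to the same {\it class\/} if $h_i=h_{i'}$ and $\theta-\theta'\in\Z$. In that case
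\begin{equation}\label{side}
\theta\in\Z_{\leq0}\quad\text{if and only if}\quad\theta'\in\Z_{\leq0}.
\end{equation}
Indeed, if they were integers with $\theta\leq0<\theta'$, we would have $\theta+h_i(l)\leq0<\theta'+h_i(l)$ on $L_v$. Then $h_i$ would be bounded on $\Lambda^+$, hence zero.

For each class $\kappa$ let $h_\kappa$ be the common linear form and let $\theta_\kappa$ be one of the numbers $\theta$ that occur in it. For $l\in L_v$ let $S(l)$ be the vector with entries
\[ S_{\kappa,j}(l)=H_j(\theta_\kappa,h_\kappa(l))\qquad(1\leq j\leq k). \]
For $(i,\theta)\in\kappa$, (\ref{side}) allows us to write $H_j(\theta,h_\kappa(l))=S_{\kappa,j}(l)+\rho_{i,\theta,j}(l)$, where
\[ \rho_{i,\theta,j}(z)=H_j(\theta_\kappa+h_\kappa(z),\theta-\theta_\kappa)-H_j(\theta_\kappa,\theta-\theta_\kappa). \]
This is a rational function of $z$ that vanishes at $0$ and has no pole on $L_v$. Introduce variables $Y_{\kappa,j}$ of degree $j$ and write $|\alpha|=\sum j\alpha_{\kappa,j}$ for the degree of $Y^\alpha$. We define $Q(z,Y)=\sum_{|\alpha|\leq k}Q_\alpha(z)Y^\alpha$ by
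\begin{equation}\label{Q}
Q(z,Y)=\exp\bigg(\sum_\kappa\sum_{(i,\theta)\in\kappa}\sum_{j=1}^k\frac{\sgn c_i}{j}\Big(-\frac{\partial_i}{c_i}\Big)^j\big(Y_{\kappa,j}+\rho_{i,\theta,j}(z)\big)\bigg)P.
\end{equation}
For $\theta\notin\Z_p$ the sums $H_j(\theta,m)$ are bounded in $m$. The corresponding part of (\ref{exp}) and its inverse are therefore bounded on polynomials of degree $\leq k$, and
\begin{equation}\label{reduce}
\ord[v+\partial]_lP=\ord[v]_l+\ord Q(l,S(l))+O(1)\qquad(l\in L_v).
\end{equation}

Write $Q_\alpha=f_\alpha/q$, where the $f_\alpha$ are polynomials and $q$ is a product of linear factors $t+h_\kappa(z)$, with $t\in\theta_\kappa+\Z$, that have no zero on $L_v$. We let $T$ consist of these numbers $t$, the $v_i$, the $\theta_\kappa$, and all differences $\theta_{\kappa'}-\theta_\kappa$ with $h_{\kappa'}=h_\kappa$. Lemma~\ref{digits} with $a=b+\omega(b)$ now gives
\begin{equation}\label{approx}
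\ord\pi^l[v]_l=\frac{W_b(v+l)-W_b(v)}{p-1}+O(\omega(b))\qquad(l\in L_v,\ \|l\|\leq p^b).
\end{equation}

We record some properties of Gauss valuations. For a polynomial $f\neq 0$, the number $\ord_{z,b}f$ depends only on the ball $z+p^b\Lambda_p$, and it is a lower bound for $\ord f(z')$ on that ball. Splitting $f(z+y)$ into homogeneous parts in $y$ shows that
\begin{equation}\label{step}
\mult_zf\leq\ord_{z,b+1}f-\ord_{z,b}f\leq\deg f,
\end{equation}
with equality on the left when $z$ is fixed and $b$ is large. Since $h_\kappa$ is surjective, every linear factor $\varphi$ of $q$ satisfies
\begin{equation}\label{linear}
\ord_{z,b}\varphi=\min(\ord\varphi(z),b).
\end{equation}
In particular, (\ref{step}) implies $G(b+1)=G(b)+O(1)$.

\begin{lemma}\label{dbounds}
One has $k_0b-O(1)\leq d_b(z)\leq kb+O(1)$. If $k_0=k$, or if parameters in the same class always have the same $\theta$, then $G(b)=G_0(b)+k_0b+O(1)$.
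\end{lemma}

\begin{proof}
We have $Q_\alpha(z)=U(z)Q_\alpha(0)$, where $U(z)$ is the operator in (\ref{Q}) with $Y=0$. Since $U(z)-1$ lowers the degree in $x$, the part of $Q_\alpha(z)$ of top degree in $x$ does not depend on $z$. Thus $\ord_{z,b}Q_\alpha\leq O(1)$ when $Q_\alpha(0)\neq0$, which gives the lower bound. The upper bound follows from $\ord_{z,b}\rho_{i,\theta,j}\geq-jb-O(1)$ and $\deg Q_\alpha(0)\leq k-|\alpha|$. This settles the case $k_0=k$. In the other case $U=1$, so the $Q_\alpha$ are constant.
\end{proof}

\section{Lower bound for polynomials in harmonic sums}\label{lower}

In this section we fix $b$ and put $e=\omega(b)$. Our aim is the following result.

\begin{proposition}\label{key}
Let $F(z,Y)=\sum_\alpha f_\alpha(z)Y^\alpha$. There is a constant $M\in\N$ with the following property. If $b_0=b-Me\geq0$ and $z\in\Lambda_p$, then there exists $l\in\Lambda^+$ with $l\equiv z\pmod{p^{b_0}\Lambda_p}$, $\|l\|\leq p^b$, and
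\[ \ord F(l,S(l))\leq\min_\alpha\big(\ord_{z,b_0}f_\alpha-b_0|\alpha|\big)+O(e). \]
\end{proposition}

We shall choose the top digits of $l$ in at most $k$ steps. Each step translates $Y$ and lowers the degree of the dominant part of $F$, until the constant term dominates.

Say that a vector $J=(J_{\kappa,j})$ has {\it level\/} $\leq a$ if $\ord J_{\kappa,j}\geq-ja$ for all $\kappa,j$.

\begin{lemma}\label{shift}
Let $a$ be an integer with $0\leq a\leq b$, and let $y,y'\in\Lambda^+$ satisfy $y\in p^{a+e}\Lambda$ and $\|y'\|\leq p^a$. For every $\kappa$ and every $m$ between $0$ and $h_\kappa(y')$,
\[ \ord(\theta_\kappa+h_\kappa(y)+m)=\ord(\theta_\kappa+m)<a+e. \]
In particular, $S(y+y')-S(y)$ has level $\leq a+e$.
\end{lemma}

\begin{proof}
We have $|m|\leq|h_\kappa(y')|\leq p^a$, and $\theta_\kappa+m\neq0$ because $y'\in L_v$. Now apply (\ref{omega}) and the additivity of $H_j$.
\end{proof}

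The next lemma isolates one large term in one class of harmonic sums.

\begin{lemma}\label{wall}
For each $\gamma\in\N$ there is a constant $C\in\N$ with the following property. Let $s$ be an integer with $Ce\leq s\leq b$ and let $\kappa$ be a class. There exist $y_1,y_2\in\Lambda^+\cap p^{s-Ce}\Lambda$ of norm $\leq p^{s+C}$, with $h_\kappa(y_1)<h_\kappa(y_2)$, such that in the list of numbers
\begin{equation}\label{list}
\theta_{\kappa'}+m\qquad(\text{$\kappa'$ any class, $m$ between $h_{\kappa'}(y_1)$ and $h_{\kappa'}(y_2)$})
\end{equation}
one entry with $\kappa'=\kappa$ has valuation $\geq s$ and all other entries have valuation $<s-\gamma$.
\end{lemma}

\begin{proof}
Choose $u,u'\in\Lambda$ with $h_\kappa(u)=1$, $h_\kappa(u')=0$, and $h_{\kappa'}(u')\neq0$ whenever $h_{\kappa'}\neq h_\kappa$. This is possible because distinct forms are not proportional. Choose $\gamma'\in\N$ with
\[ p^{\gamma'}>\sum_{\kappa'}\big(2|h_{\kappa'}(u)|+1\big)|h_{\kappa'}(u')| \]
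and put $a=s-\gamma-\gamma'-e$. If $C>\gamma+\gamma'$, then $a\geq s-Ce\geq0$. Let $m_0=(-\theta_\kappa)^{(s)}$. For an integer $m'$ with $0\leq m'<p^{\gamma'}$ consider
\[ y_1=p^a\big(\lfloor m_0/p^a\rfloor u+m'u'\big),\qquad y_2=y_1+p^au. \]

The integers $m$ between $h_\kappa(y_1)$ and $h_\kappa(y_2)$ include $m_0$ and satisfy $|m-m_0|<p^a$. We have $\ord(\theta_\kappa+m_0)\geq s$. If $h_{\kappa'}=h_\kappa$ and $(\kappa',m)\neq(\kappa,m_0)$, then
\[ \theta_{\kappa'}+m\equiv(\theta_{\kappa'}-\theta_\kappa)+(m-m_0)\pmod{p^s}. \]
The right-hand side is nonzero by the definition of the classes. By (\ref{omega}) its valuation is $<a+e\leq s-\gamma$.

Now let $h_{\kappa'}\neq h_\kappa$, and suppose that an entry $\theta_{\kappa'}+m$ is divisible by $p^{a+\gamma'}$. This determines $\lfloor m/p^a\rfloor$ modulo $p^{\gamma'}$, and $\lfloor m/p^a\rfloor$ differs from $h_{\kappa'}(y_1)/p^a$ by at most $|h_{\kappa'}(u)|$. So $m'h_{\kappa'}(u')$ lies in one of at most $2|h_{\kappa'}(u)|+1$ residue classes modulo $p^{\gamma'}$, each of which accounts for at most $|h_{\kappa'}(u')|$ values of $m'$. By the choice of $\gamma'$, there is an $m'$ for which all entries with $h_{\kappa'}\neq h_\kappa$ have valuation $<a+\gamma'\leq s-\gamma$.

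Finally, $\|y_i\|\leq Bp^s$ with $B=2\|u\|+\|u'\|$. Adding $p^sy_B$ to both vectors moves them into $\Lambda^+$ and changes the entries of (\ref{list}) by multiples of $p^s$. Their norms are then $\leq p^{s+C}$ if $C$ is large enough.
\end{proof}

Let $V$ be a $\Cp$-vector space with a valuation $\nu$, that is, $p^{-\nu}$ is an ultrametric norm. We consider polynomials $F=\sum_{|\alpha|\leq k}f_\alpha Y^\alpha$ with coefficients in $V$. Let $F^{[w]}$ be the part of $F$ of degree $w$ and put
\[ \nu_t(F)=\min_\alpha\big(\nu(f_\alpha)-t|\alpha|\big). \]
For $F\neq0$ let $\mu_t(F)$ be the least $w$ with $\nu_t(F^{[w]})=\nu_t(F)$. We have
\begin{equation}\label{homog}
\nu_{t'}(F^{[w]})=\nu_t(F^{[w]})+w(t-t').
\end{equation}
If $J$ has level $\leq a$ and $a\leq t$, expanding the monomials gives
\begin{equation}\label{translate}
\nu_t\big(F(Y+J)-F(Y)\big)\geq\nu_t(F)+t-a,\qquad\nu_t(F(Y+J))=\nu_t(F),
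\end{equation}
where the equality follows from the inequality applied to $J$ and to $-J$. For $\xi\in\Cp^\times$ let $J_\kappa(\xi)$ be the vector with entry $\xi^{-j}$ in position $(\kappa,j)$ for $1\leq j\leq k$ and zeros elsewhere. The constants in the next two lemmas do not depend on $V$, $\nu$, or the polynomial.

\begin{lemma}\label{moves}
There is a constant $\gamma_0\in\N$ with the following property. If $E\neq0$ is homogeneous of degree $w$, $1\leq w\leq k$, then there is a class $\kappa$ such that
\[ \nu_\sigma\big(E(Y+J_\kappa(\xi))-E(Y)\big)\leq\nu_\sigma(E)+\gamma_0 \]
for all $\xi\in\Cp^\times$, where $\sigma=\ord\xi$.
\end{lemma}

\begin{proof}
The substitution $Y_{\kappa',j}\mapsto\xi^{-j}Y_{\kappa',j}$ reduces us to $\xi=1$. The linear map $E\mapsto\big(E(Y+J_\kappa(1))-E(Y)\big)_\kappa$ is given by an integer matrix. It suffices to show that this matrix has trivial kernel over $\Q$, since a left inverse then provides $\gamma_0$. A rational polynomial $E$ in the kernel is, by homogeneity, invariant under translation by every $J_\kappa(\xi)$ with $\xi\in\Q^\times$. These vectors span the whole space, by the Vandermonde determinant. In characteristic zero the translations that fix a polynomial form a vector space. So $E$ is constant, hence zero.
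\end{proof}

For $y\in\Lambda^+$ put $F_y(Y)=F(Y+S(y))$.

\begin{lemma}\label{descent}
There is a constant $C_1\in\N$ with the following property. Let $F\neq0$, let $t\leq b$ be an integer with $t'=t-C_1e\geq0$, and let $y\in\Lambda^+\cap p^t\Lambda$. If $\mu_t(F_y)\geq1$, then there is $y'\in\Lambda^+\cap p^{t'}\Lambda$ with $\|y'\|\leq p^t$ and $\mu_{t'}(F_{y+y'})<\mu_t(F_y)$.
\end{lemma}

\begin{proof}
Put $w=\mu_t(F_y)$ and $E=F_y^{[w]}$, and choose $\kappa$ for $E$ by Lemma~\ref{moves}. Let $\gamma=\gamma_0+1$, let $C$ be the constant of Lemma~\ref{wall}, and put
\[ C_1=2C+2\gamma+1,\qquad s=t-C-e-\gamma. \]
Then $t'\leq s-Ce-\gamma$. Take $y_1,y_2$ from Lemma~\ref{wall}. By Lemma~\ref{shift} with $a=s+C$, the vectors $S(y+y_i)-S(y)$ have level $\leq t-\gamma$. An integer between $h_{\kappa'}(y_1)$ and $h_{\kappa'}(y_2)$ lies between $0$ and one of them, so the same lemma applies to all entries of (\ref{list}). It follows that
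\[ S(y+y_2)-S(y+y_1)=J_\kappa(\xi)+J', \]
where $\sigma=\ord\xi$ satisfies $t'+\gamma\leq s\leq\sigma\leq t-\gamma$ and $J'$ has level $\leq\sigma-\gamma$.

Put $E_i=F_{y+y_i}$ and suppose that $\mu_{t'}(E_i)\geq w$ for $i=1,2$. We claim that
\begin{equation}\label{close}
\nu_\sigma(E_i-E)\geq\nu_\sigma(E)+\gamma.
\end{equation}
By (\ref{translate}) we have $\nu_t(E_i)=\nu_t(E)$ and $\nu_t(E_i^{[w]}-E)\geq\nu_t(E)+\gamma$. In view of (\ref{homog}), this proves (\ref{close}) in degree $w$. In degree $w'>w$ we get
\[ \nu_\sigma(E_i^{[w']})\geq\nu_t(E)+w'(t-\sigma)\geq\nu_\sigma(E)+\gamma. \]
Similarly $\nu_{t'}(E_i^{[w']})\geq\nu_{t'}(E)$ for all $w'\geq w$, so our supposition gives $\nu_{t'}(E_i)\geq\nu_{t'}(E)$. In degree $w'<w$ we therefore get
\[ \nu_\sigma(E_i^{[w']})\geq\nu_{t'}(E)-w'(\sigma-t')\geq\nu_\sigma(E)+\gamma. \]
This proves (\ref{close}).

Since $E_2(Y)=E_1(Y+J_\kappa(\xi)+J')$, (\ref{translate}) and (\ref{close}) show that any two consecutive members of the sequence
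\[ E(Y),\quad E_2(Y),\quad E(Y+J_\kappa(\xi)+J'),\quad E(Y+J_\kappa(\xi)) \]
differ by a polynomial with $\nu_\sigma\geq\nu_\sigma(E)+\gamma$. This contradicts the choice of $\kappa$. Hence one of $y_1,y_2$ can be taken for $y'$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}$]
Let $V$ be the space of polynomial maps $\Lambda\otimes\Cp\to\Cp[x]$ of degree at most $\max_\alpha\deg f_\alpha$, and let $\nu=\ord_{z,b_0}$. Since $\Lambda^+$ is Zariski dense, there is a finite set $Z\subseteq\Lambda^+$ such that the coefficients of an element of $V$ are fixed rational linear combinations of its values on $Z$. Choose $l^0\in\Lambda^+$ of norm $O(p^{b_0})$ that is congruent to $z$ modulo $p^{b_0}\Lambda_p$. There is then a constant $\gamma_1\in\N$, independent of $z$ and $b_0$, such that for every $f\in V$ some $l'\in l^0+p^{b_0}Z$ satisfies
\begin{equation}\label{value}
\ord f(l')\leq\nu(f)+\gamma_1,\qquad\|l'\|\leq p^{b_0+\gamma_1}.
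\end{equation}

Take $M=k+kC_1+2\gamma_1+2$. Start with $y=0$ and $t=b-k$, and apply Lemma~\ref{descent} until $\mu_t(F_y)=0$. This takes at most $k$ steps. We obtain $t$ and $y\in\Lambda^+\cap p^t\Lambda$ with
\[ b_0+2\gamma_1+e<t\leq b-k,\qquad\|y\|\leq kp^{b-k}, \]
such that the constant term $f\in V$ of $F_y$ satisfies $\nu(f)=\nu_t(F_y)$. Since $S(y)$ has level $\leq b+e$, (\ref{homog}) and (\ref{translate}) give
\[ \nu(f)\leq\nu_{b+e}(F_y)+O(e)=\nu_{b+e}(F)+O(e)\leq\nu_{b_0}(F)+O(e). \]

Choose $l'$ for $f$ as in (\ref{value}) and put $l=y+l'$. Then $l\equiv z\pmod{p^{b_0}\Lambda_p}$ and $\|l\|\leq(k+1)p^{b-k}\leq p^b$. By Lemma~\ref{shift}, $J=S(l)-S(y)$ has level $\leq b_0+\gamma_1+e$, which is less than $t-\gamma_1$. As $\nu_t(F_y)=\nu(f)$, the element $F_y(J)=F(\,\cdot\,,S(l))$ of $V$ satisfies
\[ \nu(F_y(J)-f)>\nu(f)+\gamma_1. \]
Since $l-l'\in p^t\Lambda$, we also have $\ord(f(l)-f(l'))\geq\nu(f)+t-b_0>\nu(f)+\gamma_1$. Therefore $\ord F(l,S(l))=\ord f(l')\leq\nu_{b_0}(F)+O(e)$, as required.
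\end{proof}

\section{Proof of Theorem \ref{main}}

We first estimate $\omega$. Say that $v$ is of {\it Roth type\/} if for every $t\in\Q+\sum_i\Q v_i$ and every $\epsilon>0$ one has
\begin{equation}\label{roth}
\ord(t+m)\leq(1+\epsilon)\log_p|m|\quad\text{for all but finitely many $m\in\Z$.}
\end{equation}
This clearly implies $\omega(b)=o(b)$.

\begin{lemma}\label{dioph}
If $v$ is rational, then $\omega(b)=O(1)$. If $v$ is algebraic, then $v$ is of Roth type. Almost all $v\in\Z_p^N$ are of Roth type and satisfy $\omega(b)=O(\log b)$.
\end{lemma}

\begin{proof}
For rational $t$ the numerator of $t+m$ is $O(|m|+1)$, which gives the first assertion. If $t\notin\Z_p$, then $\ord(t+m)$ is bounded. For irrational algebraic $t\in\Z_p$ we use the theorem of Roth and Ridout (\cite{R}, \cite[Theorem~6.2.3]{BG}): if $\zeta\in\Q_p$ is algebraic and $\epsilon>0$, then only finitely many $y\in\Q$ satisfy
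\[ \min(1,|y|)\min(1,|y-\zeta|_p)\leq{\rm ht}(y)^{-2-\epsilon}, \]
where ${\rm ht}$ is the usual multiplicative height. Taking $\zeta=-1/t$ and $y=1/m$ gives (\ref{roth}).

Finally, let $t$ be one of the countably many nonconstant rational affine forms in $v$. The set of $v\in\Z_p^N$ with $\ord(t+m)\geq a+2\log_pa$ for some $|m|\leq p^a$ has measure $O(a^{-2})$. The last assertion follows from the Borel-Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Put $e=\omega(b)$. Let $l\in L_v$ with $\|l\|\leq p^b$. By (\ref{omega}), $S(l)$ has level $\leq b+e$. By (\ref{omega}) and (\ref{linear}), $\ord q(l)\leq\ord_{l,b}q+O(e)$. Since $\ord f_\alpha(l)\geq\ord_{l,b}f_\alpha$, we obtain
\[ \ord Q(l,S(l))\geq-d_b(l)-O(e). \]
Together with (\ref{reduce}) and (\ref{approx}) this gives $g(b)\leq G(b)+O(e)$.

For the reverse inequality let $M$ be as in Proposition~\ref{key}. If $b<Me$, there is nothing to prove, since $g(b)\geq-\ord P$ and $G(b)=O(b+1)=O(e)$. Otherwise put $b_0=b-Me$, choose $z$ attaining the maximum $G(b_0)$, and take $l$ from Proposition~\ref{key}. As $\ord q(l)\geq\ord_{z,b_0}q$, we have
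\[ \ord Q(l,S(l))\leq-d_{b_0}(z)+O(e). \]
The congruence satisfied by $l$ gives
\[ W_b(v+l)-W_b(v)=W_{b_0}(v+z)-W_{b_0}(v)+O(e). \]
Now (\ref{reduce}) and (\ref{approx}) show that $g(b)\geq G(b_0)-O(e)=G(b)-O(e)$. The last sentence of the theorem follows from Lemma~\ref{dioph}.
\end{proof}

\section{Rational exponents}

Let $v\in\Q^N$. We evaluate $G(b)$ by means of a finite graph of carries. Related devices are used by Blache\cite{B} for minimal $p$-weights and by Caruso-F\"urnsinn\cite{CF} for series in one variable. Here the graph must also keep track of the poles of the $Q_\alpha$.

Fix a basis of $\Lambda$. In this basis write $z\in\Lambda_p$ as $\sum_bz_bp^b$ with digit vectors $z_b$, and let $z^{(b)}$ be the sum of the first $b$ terms. Let $\varphi$ run over the linear factors of $q$ and the coordinates of $v+z$ that lie in $\Z_p$. Each $\varphi$ is the sum of a $p$-integral rational constant and an integral linear form $\varphi'$. Put
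\[ s_{b,\varphi}(z)=p^{-b}\big(\varphi(z^{(b)})-\varphi(z)^{(b)}\big). \]
These numbers are $p$-integral, so their denominators divide that of $\varphi(0)$. They are also bounded in $\R$, so they take finitely many values. The {\it state\/} of $z$ at time $b$ consists of these numbers and of the set of factors $\varphi$ of $q$ with $\ord\varphi(z)\geq b$.

The digit of $\varphi(z)$ in position $b$ is the residue of $s_{b,\varphi}+\varphi'(z_b)$ modulo $p$. Subtracting that digit from this sum and dividing by $p$ gives $s_{b+1,\varphi}$. We thus get a finite directed graph on the states, with one edge leaving each state for each digit vector. The elements of $\Lambda_p$ correspond to the infinite walks from a common initial state, and the rational elements correspond to the eventually periodic walks. We give each edge the weight $W_{b+1}(v+z)-W_b(v+z)$, which it determines. The recorded set of factors can only shrink along a walk, and its limit is the set of factors vanishing at $z$.

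For rational $z\in\Lambda_p$ and $Q_\alpha\neq0$ put
\[ \delta_\alpha(z)=\frac{w_p(v)-w_p(v+z)}{p-1}+|\alpha|-\mult_zf_\alpha+\mult_zq. \]

\begin{lemma}\label{cycles}
The supremum $\delta$ of the numbers $\delta_\alpha(z)$ is attained, and $G(b)=\delta b+O(1)$.
\end{lemma}

\begin{proof}
Let $z$ be rational. The periodic part of its walk has mean weight $w_p(v+z)$. It decomposes into simple cycles, one of which has mean weight at most $w_p(v+z)$. Follow the walk of $z$ for a long time and then go around this cycle forever. The resulting rational point $z'$ is a zero of the same factors of $q$ as $z$. It can be taken so close to $z$ that $\mult_{z'}f_\alpha\leq\mult_zf_\alpha$. Then $\delta_\alpha(z')\geq\delta_\alpha(z)$. Since there are finitely many simple cycles, $\delta_\alpha(z')$ lies in a fixed finite set. So the supremum is attained.

Put
\[ \Delta_\alpha(z,b)=\frac{bw_p(v)-W_b(v+z)}{p-1}+b|\alpha|-\ord_{z,b}f_\alpha+\ord_{z,b}q. \]
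Then $G(b)=\max_{z,\alpha}\Delta_\alpha(z,b)+O(1)$. For a fixed rational $z$, the difference $\Delta_\alpha(z,b)-\delta_\alpha(z)b$ is bounded. Hence $G(b)\geq\delta b-O(1)$.

Now let $z\in\Lambda_p$ be arbitrary and suppose it has the same state at times $a<a'$. Let $z'$ be the rational point that follows $z$ until time $a$ and then repeats the segment from $a$ to $a'$. Then $z'\equiv z\pmod{p^{a'}\Lambda_p}$ and
\[ W_{a'}(v+z)-W_a(v+z)=(a'-a)w_p(v+z'). \]
By (\ref{linear}) and (\ref{step}),
\begin{align*}
\ord_{z,a'}q-\ord_{z,a}q&=(a'-a)\mult_{z'}q,\\
\ord_{z,a'}f_\alpha-\ord_{z,a}f_\alpha&\geq(a'-a)\mult_{z'}f_\alpha.
\end{align*}
Thus $\Delta_\alpha(z,a')-\Delta_\alpha(z,a)\leq(a'-a)\delta$. Any finite walk is a concatenation of a bounded number of closed walks and single edges: go to the last visit of the current state, take one edge, and repeat. A single edge changes $\Delta_\alpha$ by $O(1)$, and $\Delta_\alpha(z,0)$ does not depend on $z$. Hence $G(b)\leq\delta b+O(1)$.
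\end{proof}

\begin{proof}[Proof of Theorem $\ref{rational}$]
The first assertion follows from Theorem~\ref{main} and Lemma~\ref{cycles}. Let $v\in R_p(\beta)$. Its integer coordinates equal $0$ or $-1$, so $L_v=\Lambda^+$. All the sets $\Theta_i$ lie in $[0,1]$, so by (\ref{side}) parameters in the same class have the same $\theta$. The $Q_\alpha$ are therefore constant and $d(z)=k_0$.

It remains to show that the minimum of $w_p(v+z)$ over rational $z\in\Lambda_p$ is $w_p(R_p(\beta))$. If $r\in R_p(\beta)$, then $v-r\in K$, so $r-v\in\Lambda_p\cap\Q^N$. Conversely, let $z\in\Lambda_p$ be rational. For $b\in\N$ choose $l\in\Lambda^+$ of norm $O(p^b)$ with $l\equiv z\pmod{p^b\Lambda_p}$. As in \cite[Lemma~2.10]{AS}, we pass to
\[ r=v+(1-p^{b'})^{-1}l. \]
Because $l\in K$, we can choose $b'>b$ with $b'=b+O(1)$ so that $(1-p^{b'})v\in\Z^N$ and $r\in[-1,0]^N$. Then $r\in R_p(\beta)$, its digits have period $b'$, and
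\[ b'w_p(r)=W_{b'}(r)=W_b(v+z)+O(1). \]
Letting $b\to\infty$ gives $w_p(R_p(\beta))\leq w_p(v+z)$.
\end{proof}

\section{Integral coefficients}

Let $v\in\Z_p^N$ be recurrent and put $v^{[b]}=p^{-b}(v-v^{(b)})$. Recurrence means that for each $a$ there are infinitely many $b$ with
\begin{equation}\label{return}
v^{[b]}\equiv v\pmod{p^a}.
\end{equation}
An integer coordinate of $v$ must be $0$ or $-1$. Hence $L_v=\Lambda^+$, and (\ref{slice}) holds.

\begin{proof}[Proof of Theorem $\ref{recurrent}$]
By Lemma~\ref{digits}, each $l\in L_v$ satisfies $\ord\pi^l[v]_l\geq-G_0(b)$ for all large $b$. So the coefficients are bounded if $\liminf G_0(b)<\infty$.

Next we show that bounded coefficients are integral, by the repetition argument of \cite[Section~2]{AS}. Suppose that $\ord\pi^l[v]_l<0$, and let $a$ exceed the valuations of all factors of $[v]_l$. Then $(v+l)^{(a)}=v^{(a)}+l$. Choose $b_1,\dots,b_m$ satisfying (\ref{return}), at mutual distances at least $a$, and put $l'=(p^{b_1}+\dots+p^{b_m})l\in L_v$. The digits of $v+l'$ are obtained from those of $v$ by replacing $m$ copies of the block $v^{(a)}$ by the block $v^{(a)}+l$. By Lemma~\ref{digits}, $\ord\pi^{l'}[v]_{l'}=m\ord\pi^l[v]_l$, which tends to $-\infty$ with $m$.

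Finally, suppose that the coefficients are integral. Choose $B$ so that every class in $\Lambda/p^b\Lambda$ contains some $l\in\Lambda^+$ with $\|l\|\leq Bp^b$. Let $a$ exceed the valuations of all nonzero numbers $v_i+m$ with $m\in\Z$, $|m|\leq B+1$. Let $b$ satisfy (\ref{return}) and let $l$ be such a representative. A factor of $[v]_l$ that is divisible by $p^b$ has the form $p^b(v_i^{[b]}+m)$ with $|m|\leq B+1$. Here $v_i+m\neq0$, because $v_i^{[b]}=v_i$ when $v_i$ is an integer. So all factors have valuation $<b+a$, and Lemma~\ref{digits} gives
\[ 0\leq W_{b+a}(v+l)-W_{b+a}(v)\leq W_b(v+l)-W_b(v)+Na(p-1). \]
Thus $G_0(b)\leq Na$ for infinitely many $b$.
\end{proof}

\section{Unboundedness of logarithmic solutions}\label{solutions}

Let $\beta=\sum_iv_i{\bf a}_i$. For $l\in L$ let $l^+,l^-\in\N^N$ be its positive and negative parts. The $A$-hypergeometric system with parameter $\beta$ is
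\[ \Big(\frac{\partial}{\partial\lambda}\Big)^{l^+}\Psi=\Big(\frac{\partial}{\partial\lambda}\Big)^{l^-}\Psi\quad(l\in L),\qquad\sum_{i=1}^N{\bf a}_i\lambda_i\frac{\partial\Psi}{\partial\lambda_i}=\beta\Psi. \]
Consider a formal solution
\begin{equation}\label{Psi}
\Psi=\sum_{u\in v+L}P_u(\log\lambda)\lambda^u,\qquad P_u\in\Cp[x].
\end{equation}
The second group of equations says that each $P_u$ is a polynomial in the linear forms $l\cdot x$, $l\in L$. The first group says that
\[ [u+l+\partial]_{-l^+}P_{u+l}=[u+\partial]_{-l^-}P_u. \]
The operator on the left is invertible when $\nsupp(u)\subseteq\nsupp(u+l)$. By (\ref{cocycle}),
\begin{equation}\label{recursion}
P_{u+l}=[u+\partial]_lP_u\quad\text{if $\nsupp(u)\subseteq\nsupp(u+l)$.}
\end{equation}
So the terms of $\Psi$ with a given negative support, unless they all vanish, form a series (\ref{series}) after normalization. Theorem~\ref{main} therefore applies to every solution (\ref{Psi}) and determines the growth of
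\[ g_\Psi(b)=-\min\{\ord\pi^lP_{v+l}\mid l\in L,\ \|l\|\leq p^b\}. \]

The answer is simplest when $\beta$ is {\it nonresonant}. This means that $\eta\cdot v\notin\Z$ for each primitive integer vector $\eta$ on an extreme ray of $L^\perp\cap\R_{\geq0}^N$. (These rays correspond to the facets of the cone generated by $A$.) Let $X(\beta)$ be the set of $r\in\Z_p^N$ with $\sum_ir_i{\bf a}_i=\beta$, and let $W_b(X(\beta))$ be the minimum of $W_b$ on this set.

\begin{theorem}\label{nonres}
Let $v\in\Z_p^N$ be of Roth type, for example algebraic, and suppose that $\beta$ is nonresonant. After translating $v$ by an element of $L$, one may assume that $\nsupp(v)=\emptyset$. Every nonzero solution $(\ref{Psi})$ then has finite degree $k$ in the logarithms, and
\[ g_\Psi(b)=kb+\frac{W_b(v)-W_b(X(\beta))}{p-1}+o(b). \]
In particular, a solution with bounded normalized coefficients contains no logarithms.
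\end{theorem}

\begin{proof}
Let $I_0=\{i\mid v_i\in\Z\}$. By nonresonance, no extreme ray of $L^\perp\cap\R^N_{\geq0}$ is supported in $I_0$, hence no nonzero element of this cone is. By Gordan's theorem of the alternative, some $l\in L$ has $l_i>0$ for all $i\in I_0$. Translating by a multiple of $l$ we get $\nsupp(v)=\emptyset$. Then $\Lambda=L$ and $v+\Lambda_p=X(\beta)$.

Put $P=P_v$. By (\ref{recursion}), $P_{v+l}=[v+\partial]_lP$ for all $l\in L$. The operator $[v+\partial]_l$ is divisible by $\partial_i$ for each $i\in\nsupp(v+l)$. Thus $P\neq0$, $k=\deg P$, and
\begin{equation}\label{degree}
\deg P_u\leq k-\#\nsupp(u).
\end{equation}

We show that $k_0=k$. Suppose that $(i,\theta)$ and $(i',\theta')$ lie in one class and $c_i>0>c_{i'}$. Let $c=\gcd(c_i,c_{i'})$. Let $\eta$ have entries $|c_{i'}|/c$ and $c_i/c$ in positions $i$ and $i'$, respectively, and zeros elsewhere. It is primitive and spans an extreme ray of $L^\perp\cap\R^N_{\geq0}$. Since $v_i\equiv c_i\theta$ and $v_{i'}\equiv c_{i'}\theta'$ modulo $\Z$, we get
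\[ \eta\cdot v\equiv\frac{c_i|c_{i'}|}{c}(\theta-\theta')\equiv0\pmod\Z, \]
contrary to nonresonance. So $n_\kappa=\sum_{(i,\theta)\in\kappa}\sgn c_i$ is nonzero for each class $\kappa$.

On polynomials in the forms $l\cdot x$, the operator $\partial_i/c_i$ acts as the derivation $D_{h_i}$ that sends $l\cdot x$ to $h_i(l)$. Setting $Y_{\kappa,j}=0$ for $j\geq2$ in $Q(0,Y)$ therefore gives
\[ \exp\Big(-\sum_\kappa n_\kappa Y_{\kappa,1}D_{h_\kappa}\Big)P. \]
Each $\Theta_i$ meets $\Z_p$, since $s$ runs over all residues modulo $c_i$ in its definition. The forms $h_\kappa$ thus span the dual of $L\otimes\Q$, and some product of $k$ derivations $D_{h_\kappa}$ does not annihilate $P$. This proves $k_0=k$. By Theorem~\ref{main} and Lemma~\ref{dbounds}, the asserted formula holds for the terms of $\Psi$ with empty negative support.

The remaining terms split into finitely many series satisfying (\ref{slice}), each attached to an exponent $u\in v+L$, a multiple of $P_u$, and a sublattice of $L$. For $i\notin\nsupp(u)$, the numbers $u_i$ and $v_i$ differ in only finitely many digits. For $i\in\nsupp(u)$, the digits of $u_i$ are eventually $p-1$ and those of $v_i$ are eventually $0$. Hence
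\[ W_b(u)=W_b(v)+(p-1)b\,\#\nsupp(u)+O(1). \]
By (\ref{degree}), Theorem~\ref{main}, and the upper bound in Lemma~\ref{dbounds}, the function $g$ of each of these series is at most the right-hand side of the asserted formula.
\end{proof}

\section{Classical hypergeometric series}\label{classical}

For the Gauss series the maximum in (\ref{G}) can be evaluated. Let $\theta_1,\theta_2,\sigma\in\Z_p\setminus\Z_{\leq0}$, let $L$ be generated by $(-1,-1,1,1)$, and take $v=(-\theta_1,-\theta_2,\sigma-1,0)$. Then $\Phi_{v,1}$ has the same coefficients as ${}_2F_1(\theta_1,\theta_2;\sigma)$. Put $t_1=-\theta_1$, $t_2=-\theta_2$, $t_3=-\sigma$, and
\[ I=\{j\geq1\mid t_3^{(j)}<\min(t_1^{(j)},t_2^{(j)})\}. \]
Comparisons of digits of this kind are used to test boundedness in \cite{FGM,FHN}.

\begin{proposition}
For the Gauss series, $g(b)=\#(I\cap[1,b])+O(\omega(b))$. If $\theta_1,\theta_2,\sigma$ are algebraic, the order of logarithmic growth is the upper density of $I$.
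\end{proposition}

\begin{proof}
Identify $\Lambda_p$ with $\Z_p$, so that $v+z$ is the vector $(t_1-z,t_2-z,-1-(t_3-z),z)$. Let $\epsilon_{ij}=1$ if $z^{(j)}>t_i^{(j)}$ and $\epsilon_{ij}=0$ otherwise. These are the borrows in the subtraction $t_i-z$, so
\[ W_b(t_i-z)=W_b(t_i)-W_b(z)+(p-1)\sum_{j=1}^b\epsilon_{ij}+\epsilon_{ib}. \]
Since $W_b(-1-t)=(p-1)b-W_b(t)$, it follows that
\[ G_0(b)=\max_z\sum_{j=1}^b(\epsilon_{3j}-\epsilon_{1j}-\epsilon_{2j})+O(1). \]
The $j$-th summand is at most $1$, and it is at most $0$ for $j\notin I$. By Theorem~\ref{main}, it suffices to find $z$ attaining all these bounds.

Define $I'$ like $I$, with the maximum in place of the minimum. Call $j$ {\it marked\/} if $j,j+1,\dots,j'$ all lie in $I'$ for some $j'\in I$ with $j'\geq j$. We choose the digits of $z$ so that
\begin{itemize}
\item[(a)] for unmarked $j$, $z^{(j)}\leq\min(t_1^{(j)},t_2^{(j)})$;
\item[(b)] for marked $j$, $z^{(j)}>t_3^{(j)}$, and $z^{(j)}\leq t_i^{(j)}$ whenever $t_3^{(j)}<t_i^{(j)}$.
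\end{itemize}
These conditions give the required values of the summands, and (a) holds for $j=0$.

Suppose that they hold for $j-1$, and let $\tau$ be the digit of $t_3$ in position $j-1$. If $j$ is unmarked, then $j-1$ is unmarked or lies in $I$, and we take the next digit of $z$ to be $0$. If $j-1$ and $j$ are both marked, we take it to be $\tau$. If only $j$ is marked, then $j-1\notin I'$. In that case $t_3^{(j)}<t_i^{(j)}$ forces the digit of $t_i$ in position $j-1$ to exceed $\tau$. This happens for at least one $i$, so $\tau+1\leq p-1$, and we take the digit $\tau+1$. In each case the conditions hold for $j$.
\end{proof}

We conclude with three examples. In each of them $L$ is generated by one vector $c=(c_1,\dots,c_N)$ with $\sum_ic_i=0$, so the normalization does not affect valuations.

{\bf Example.} The error term in Theorem~\ref{main} is attained. Let $t\in\Z_p\setminus\Z$, $c=(-1,-1,1,1)$, $v=(-t,-t,t,t)$, and $P=1$. The coefficients are $t^2/(t+m)^2$ for $m\in\Z$, and with $\theta_\kappa=t$ we have $T=\{0,t,-t\}$. The sum $W_b(y)+W_b(-y)$ equals $(p-1)b+O(1)$ for $y=t$ and vanishes for $y=0$. Hence
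\[ G(b)=2b+O(1),\qquad g(b)=2\max_{|m|\leq p^b}\ord(t+m)+O(1), \]
so that
\[ \max_{a\leq b}\big(g(a)-G(a)\big)=2\omega(b)+O(1). \]
For this series, the estimate $g(b)=G(b)+o(b)$ is equivalent to the validity of (\ref{roth}) for $t$ and all $\epsilon>0$.

The same $v$ shows that the poles of the $Q_\alpha$ matter. For $P=(c\cdot x)^k$ one has $k_0=0$, but $Q_0$ has a pole of order $k$ at $z=-tc$, and $G(b)=(k+2)b+O(1)$.

{\bf Example.} Theorem~\ref{nonres} fails without a Diophantine hypothesis. Let $t_1$ and $t_2$ be the sums of $p^{2^j}$ over the even and the odd $j\geq0$, respectively. Take
\[ c=(-1,-1,-1,-1,1,1,1,1),\qquad v=(t_1,t_1,t_2,t_2,0,0,0,0),\qquad P=c\cdot x. \]
Then $\beta$ is nonresonant and $\Phi_{v,P}$ is the usual first logarithmic solution. Its $m$-th coefficient is
\[ \binom{t_1}{m}^2\binom{t_2}{m}^2\bigg(P-\sum_{s=0}^{m-1}\Big(\frac{2}{t_1-s}+\frac{2}{t_2-s}+\frac{4}{s+1}\Big)\bigg). \]
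Let $m\geq p^2$ and let $\mu$ be the largest valuation of the numbers $t_i-s$ in this sum. Choose $j$ with $2^j<\lfloor\log_pm\rfloor\leq2^{j+1}$. The partial sum of $t_1$ or $t_2$ that ends with $p^{2^j}$ is less than $m$, so $\mu\geq2^{j+2}\geq2\lfloor\log_pm\rfloor$. For the index $i$ at which $\mu$ is attained, counting multiples of each power of $p$ gives
\[ \ord\binom{t_i}{m}\geq\mu-\lfloor\log_pm\rfloor\geq\mu/2. \]
The sum has valuation $\geq-\mu$, so the coefficient is $p$-integral. This logarithmic solution is therefore bounded.

{\bf Example.} The integer $k_0$ can depend on $p$. Take $c=(-4,-1,-1,2,2,2)$, $v=(-1,-1,-1,0,0,0)$, and $P=c\cdot x$, so that $[v]_{mc}=(4m)!\,m!^2/(2m)!^3$. The elements of the $\Theta_i$ are $\frac14,\frac12,\frac34,1,1,1$ for $c_i<0$, and three copies of $\frac12,1$ for $c_i>0$. For odd $p$ we get $k_0=1$, so $\Phi_{v,P}$ is unbounded. For $p=2$ only $\theta=1$ lies in $\Z_2$, its contributions cancel, and $k_0=0$. Moreover $W_b(v+zc)=3b+O(1)$ uniformly for $z\in\Z_2$. By Theorem~\ref{main} and Lemma~\ref{dbounds}, $\Phi_{v,P}$ is $2$-adically bounded.

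\end{document}
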